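\documentclass[aps,prr,twocolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\HB{\mathbb{H}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Ground-state solitons in the chiral and bright soliton models split within a quarter of a revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Syrwid, Kosior and Sacha [arXiv:2010.00414] found numerically that a soliton created by a measurement on the ground state of Wilczek's model decays before one revolution, and left the chiral soliton model open. Here we prove that in both models, for a large number of bosons, any flux and any attraction that binds a soliton, a gentle number-conserving position measurement creates a soliton which splits into two equal antipodal parts after covering at most a quarter of the ring. The fraction $1/4$ is optimal. In Wilczek's model we also prove that the correlation between two position measurements vanishes before half a revolution, for every particle number.
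\end{abstract}

\maketitle

A time crystal is called genuine when its periodic motion takes place in the state of minimal energy. Wilczek's candidate was a bright soliton of $N$ attracting bosons on a ring threaded by a flux \cite{Wilczek}. \"Ohberg and Wright (OW) added a density-dependent gauge potential, which makes the soliton chiral \cite{OW19}. For $N\to\infty$ neither soliton moves \cite{Bruno,SZS,SKSprr}. For finite $N$ the quantization of momentum leaves a velocity of order $1/N$, and one may ask how far a soliton created by a position measurement can travel. This question has the following history:
\begin{enumerate}
\item OW argued that a finite $N$ is enough for time crystal behavior \cite{OWcomment}. Syrwid, Kosior and Sacha (SKS) replied with simulations of Wilczek's model at one interaction strength, where the lifetime $t_c$ is below a tenth of the period $T$ \cite{SKS}. In Ref.~\cite{SKSepl} they added a Gaussian estimate for other strengths, which assumes that the soliton has mass $N$ and speed at most $\pi/N$. The chiral model was not computed.
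\item OW then simulated a chiral model with $N=2,3$. They found several revolutions after an imprecise detection that removes a particle, and suggested that this should persist for larger $N$ \cite{OW24}.
\item Massaro and del Campo showed, from the string solution on a long ring, that the density correlation of a cluster of attractive anyons disperses and revives while it drifts \cite{MdC}.
\end{enumerate}

To our knowledge, none of these works proves a bound on the distance traveled. We prove two. The first is exact for every $N$ in Wilczek's model. The second, our main result, is a sharp large-$N$ bound that also covers the chiral model. At the end we apply it to the protocol of SKS, recover their lifetime from a closed formula, and show that the speed limit $\pi/N$ does not hold.

We set $\hbar$, the particle mass and the circumference to one and consider
\be
H=\frac12\sum_j(p_j-\alpha_N-A_j)^2-\frac{\gamma_N}{N}\sum_{i<j}\delta(x_i-x_j),
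\label{H}
\ee
where $A_j=N^{-1}\sum_{l\ne j}\eta(x_j-x_l)$ and $\eta$ is any smooth, real, even, periodic function. This is the chiral soliton model with a gauge coupling of finite range. Wilczek's model is the case $\eta=0$, with $g_0=-\gamma_N/N$. The total momentum $P\in2\pi\mathbb Z$ is conserved.

Let first $\eta=0$ and $\alpha_N=\alpha\neq0$, and let the ground state $\Psi$ have $P=0$. This holds at least for $|\alpha|<\pi/N$, the range considered by SKS. Any density pattern then drifts with velocity $v=-\alpha$, so $T=1/|\alpha|$. Let $O\ne0$ be a bounded real symmetric function of the positions that changes sign when all particles are shifted by $1/2$. Let $O_a$ be its translate by $a$. In the Heisenberg picture define the co-moving correlation
\be
S(t)=\re\la\Psi|O_{vt}(t)\,O|\Psi\ra .
\ee
For $O=\sum_j\cos2\pi x_j$ this is the first harmonic of the density pattern left by a weak measurement. For $O=\mathrm{sgn}\sum_j\cos2\pi x_j$ we ask projectively which half of the ring holds the soliton, and repeat the question at time $t$ in the moving frame. The two answers agree with probability $[1+S(t)]/2$.

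\textbf{Theorem 1.} \textit{For every $N\ge2$ and every interaction strength, $S$ vanishes at some time $0<t<T/2$. The same holds with any bounded even pair potential added.}

To prove this, write $H=H_0-\alpha P+N\alpha^2/2$. The state $\Psi$ is the ground state of $H_0$; call its energy $E$. The term $-\alpha P$ cancels the translation by $vt$, so
\be
S(t)=\la O\Psi|\cos[(H_0-E)t]|O\Psi\ra .
\ee
The vector $O\Psi$ contains only momenta $2\pi k$ with $k$ odd. By reflection, $H_0$ has the same spectrum at $\pm2\pi k$. Since $\Psi$ is a ground state of $H$, every frequency $\omega$ in $S$ therefore obeys $\omega\ge2\pi|k\alpha|\ge\omega_0=2\pi/T$. Now use Logan's test function \cite{Logan}:
\be
\int_0^{T/2}\!\sin(\omega_0t)\cos(\omega t)\,dt=\omega_0\frac{1+\cos(\pi\omega/\omega_0)}{\omega_0^2-\omega^2}\le0 ,
\ee
with the value $0$ at $\omega=\omega_0$. Hence $\int_0^{T/2}S(t)\sin(\omega_0t)dt\le0$. As $S$ is continuous and $S(0)>0$, the theorem follows.

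This argument uses Galilean invariance and reflection symmetry, and the chiral model has neither. We now allow any $\eta$ and take $N\to\infty$ with $\gamma_N=\gamma+O(1/N)$, $\gamma>0$, and $\alpha_N=\alpha+O(1/N)$. Define $\beta\in[-\pi,\pi]$ by $\beta\equiv-\alpha-\int\eta$ modulo $2\pi$. The soliton regime is $\gamma>\pi^2-\beta^2$ \cite{Kanamoto}.

Let $\Psi$ be a ground state with energy $E_0$ and definite momentum $P_0$. A position measurement that keeps all particles and imprints no phase turns it into $F\Psi$. Here $F$ is a real symmetric function of the positions, which may depend on $N$, and $\|F\Psi\|=1$. We call the measurement \textit{gentle} if the deposited energy
\be
D=\la F\Psi|H-E_0|F\Psi\ra
\ee
tends to zero. For Lipschitz $F$ one has $D=\la|\nabla F|^2\ra_\Psi/2$, so the recoil obeys $\la(P-P_0)^2\ra_{F\Psi}\le2ND$. Thus any fixed smooth function of finitely many averages $N^{-1}\sum_jg(x_j)$, with $g$ smooth, gives a gentle measurement with bounded recoil, provided its norm on $\Psi$ does not tend to zero. Let $\rho(x,t)$ be the normalized density in the state $e^{-iHt}F\Psi$, and put
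\be
z_n(t)=\int\rho(x+vt,t)\,e^{2\pi inx}dx .
\ee

\textbf{Theorem 2.} \textit{Let $\gamma>\pi^2-\beta^2$. There are a drift velocity $v$ and a mass $M$, independent of the measurement, with $M/N\to m>0$, such that $t_*=M/4\pi$ satisfies
\be
|v|\,t_*\le\tfrac14+o(1),
\label{quarter}
\ee
and the following holds.}

\textit{(a) After every gentle measurement the first harmonic averages to zero around $t_*$: for each even integrable $h$, $\int h(\tau)z_1(t_*+M\tau)d\tau\to0$.}

\textit{(b) If moreover the recoil is bounded, then uniformly in $x$
\be
\rho(x+vt_*,t_*)=\tfrac12\left[\rho(x,0)+\rho(x+\tfrac12,0)\right]+o(1).
\label{split}
\ee
The constant $1/4$ cannot be lowered.}

The picture behind this result is old: a collective coordinate with a renormalized inertia \cite{TV} undergoes a fractional revival \cite{AP}. We have to show that it describes the exact dynamics of Eq.~(\ref{H}) at times of order $N$. The proof has six steps. Steps 2--4 adapt the methods of Ref.~\cite{LNSS}; a translation-invariant gas in free space was treated in Ref.~\cite{BS}. Constants $c,C>0$ do not depend on $N$.

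\textit{Step 1. The mean-field soliton.} Consider, for $\|u\|=1$,
\be
\cE[u]=\frac12\int\left|(p-\alpha-\eta*|u|^2)u\right|^2-\frac\gamma2\int|u|^4 .
\ee
We show that the minimizer $\phi$ is unique up to translation and phase, and that these symmetries give the only zero modes of the Hessian.

Multiplication by $\exp[-i\int_0^x(\alpha+\eta*|u|^2)]$ is a smooth invertible change of variables. It preserves $|u|$, removes the gauge potential and imposes $u(x+1)=e^{i\beta}u(x)$. A minimizer exists by compactness. Optimizing the phase leaves, for $r=|u|$ \cite{DELL},
\be
\frac12\int r'^2-\frac\gamma2\int r^4+\frac{\beta^2}{2\int r^{-2}} .
\ee
The density $1+2\epsilon\cos2\pi x$ lowers this by $(\gamma+\beta^2-\pi^2)\epsilon^2+o(\epsilon^2)$, so the minimizer is not uniform. Its density has minimal period one. Otherwise, stretching one period over the ring would lower the first term and keep the others.

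The minimizer solves $u''+2\gamma|u|^2u+2\mu u=0$, whose solutions are known \cite{Carr}. To write them conveniently, put $q=e^{-\pi s}$ with $s>0$, and
\be
G(y,s)=\log\sum_{k\in\pi+2\pi\mathbb Z}e^{ky-sk^2/4\pi}.
\label{G}
\ee
After a translation, the first integrals of the equation give $\gamma|u|^2=\mathrm{const}+\partial_x^2\log\theta_4(\pi x,q)$. They confine the constant between the values of $G_{yy}$ at $y=0$ (the dn solution) and $y=s/2$ (the cn solution). The equation is then Lam\'e's, and Hermite's solution \cite{WW} reads
\be
\begin{gathered}
u\propto e^{iG_yx}\,\frac{\theta_3(\pi x+i\pi y,q)}{\theta_4(\pi x,q)},\\
\gamma|u|^2=G_{yy}+\partial_x^2\log\theta_4(\pi x,q).
\end{gathered}
\label{theta}
\ee
This is a solution for all real $y$, and $|y|\le s/2$ exhausts the solutions. On that interval $G_y$ increases from $-\pi$ to $\pi$, and the two endpoints give the same function. The boundary condition and the norm become
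\be
G_y=\beta,\qquad G_{yy}=\gamma .
\ee
These are the mean and the variance of the discrete Gaussian in Eq.~(\ref{G}). The Hessian of $G$ in $(y,s)$ is the covariance matrix of $k$ and $-k^2/4\pi$, which is positive definite. So $(y,s)\mapsto(G_y,G_{yy})$ is injective with nonzero Jacobian, and uniqueness follows.

A zero mode solves the linearized equation with some $\delta\mu$. On the line such solutions form a real space of dimension five. The family (\ref{theta}) has five parameters: $y$, $s$, the period (restored by scaling), a translation and a phase. If a tangent vector of the family has a periodic density variation, the period is not varied. If it also keeps the boundary condition and the norm, then $\delta y=\delta s=0$ by the Jacobian. Hence the five tangent vectors are independent, they span all solutions, and only the two symmetry modes are zero modes.

We center $\phi$ at the origin. By Eq.~(\ref{theta}), the Fourier coefficients of $|\phi|^2$ are $\rho_0=1$ and
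\be
\rho_{\pm n}=\frac{4\pi^2}{\gamma}\frac{nq^n}{1-q^{2n}}>0,\qquad n\ge1.
\label{rhon}
\ee

\textit{Step 2. Fluctuations.} Put $\Lambda=1-|\phi\ra\la\phi|$ and
\be
\cN=\sum_j\Lambda_j,\qquad \cK=\sum_j\Lambda_j(1+p_j^2)\Lambda_j .
\ee
Let $e_N$ be the energy of $\phi^{\otimes N}$ and $\bar p=\la\phi|p|\phi\ra$. As in Ref.~\cite{LNSS}, we regard an $N$-boson state as a vector in the Fock space $\cF$ of modes orthogonal to $\phi$, with the condensate operators replaced by $\sqrt{N-\cN}$. On $\cF$, the operator $\cK$ has compact resolvent.

The Hamiltonian consists of $r$-body terms, $r\le3$, with prefactors $N^{1-r}$. The three-body kernel is bounded, and the others are bounded forms on the Sobolev space $H^1$. By the Cauchy--Schwarz inequality, a term with $l\ge2$ creation and annihilation operators of $\cF$ is bounded by $C(\cK+1)[(\cN+1)/N]^{l/2-1}$. The terms with $l=1$ cancel at leading order because $\phi$ is stationary. Therefore
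\be
\pm(H-e_N-\HB)\le C(\cK+1)\sqrt{(\cN+1)/N},
\label{bog}
\ee
where $\HB$ is the normal-ordered quantization of the second-order Taylor term of $\cE$ at $\phi$.

We locate the soliton by the angle $X$ defined through
\be
w=N^{-1}\sum_je^{2\pi ix_j}=|w|e^{2\pi iX}.
\ee
The same substitution gives
\be
N|w-\rho_1|^2+(P-N\bar p)^2/N\le C(\cK+1).
\label{onebody}
\ee
On smooth vectors with bounded $\cN$ it also gives
\be
\sqrt N\,\im w\to2\pi\rho_1Q,\qquad (P-N\bar p)/\sqrt N\to\Pi ,
\ee
where $Q$ and $\Pi$ are linear fields with $[Q,\Pi]=i$. A linear canonical transformation of at most two smooth modes makes $(Q,\Pi)$ one mode, so that $\cF=L^2(\mathbb R)\otimes\cF'$. By Step 1, the Hessian is independent of $Q$ and strictly positive in the other variables. As it equals the $H^1$ norm squared up to a factor and compact terms, it is $H^1$-coercive in them. Thus $\HB=\HB(\Pi)$, where
\be
\HB(\sigma)=\HB(0)+\sigma B+c_0\sigma^2
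\ee
acts on $\cF'$, $B$ is a linear field and $c_0>0$.

We use the following result \cite{NNS}. A quadratic Hamiltonian with one-body part $\mathsf h>0$ and pairing $\mathsf k$ is bounded below and has a unique ground state if $\|\mathsf h^{-1/2}\mathsf k\mathsf h^{-1/2}\|<1$ and both this operator and $\mathsf k\mathsf h^{-1/2}$ are Hilbert--Schmidt. Here the first condition follows from coercivity. The others hold because $\mathsf k$ is bounded and $\mathsf h$ is comparable to $1+p^2$. Applying the result with a small multiple of $1+p^2$ subtracted from $\mathsf h$ gives, for each $\epsilon>0$,
\be
\HB+\epsilon Q^2\ge c_\epsilon\cK-C_\epsilon .
\label{quadcoer}
\ee
Likewise $\HB(0)$ has compact resolvent, a simple lowest eigenvalue $\lambda_0$ and a gap $\Delta>0$. Completing the square, $\HB(\sigma)$ has the same gap and the lowest eigenvalue
\be
\lambda(\sigma)=\lambda_0+\sigma^2/2m .
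\ee
Here $1/2m>0$ is the minimum of the classical quadratic form at $\Pi=1$. This defines $m$.

\textit{Step 3. A lower bound for $H$.} We use the quantum de Finetti theorem \cite{LNR}. If the kinetic energy is $O(N)$, then along a subsequence all reduced density matrices converge in trace norm to those of a mixture of condensates $u^{\otimes N}$. By Fatou's lemma, $\liminf\la H\ra/N$ is at least the mean of $\cE[u]$. Since $H\ge\frac14\sum p_j^2-CN$, Step 1 gives:

$(*)$ In states of energy at most $e_N+o(N)$, the mixture contains only translates of $\phi$, and the empirical density approaches their densities in probability.

Fix a smooth $\zeta$ with compact support in $(-\infty,0)$ and $\zeta(-\rho_1)\ne0$, and put
\be
Y=N(\im w)^2+N\zeta(\re w)^2 .
\ee
Among the translates of $\phi$, only $\phi$ itself makes $Y/N$ vanish. Let $\chi_1^2+\chi_2^2=1$ be smooth functions of $\cN/\kappa N$, with $\chi_1=1$ below $1$ and $\chi_1=0$ above $2$. For $0<\epsilon\le1$, small $\kappa$ and large $N$,
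\be
\begin{split}
&H-e_N+\epsilon Y\\
&\ge\chi_1\left[\HB+\epsilon(2\pi\rho_1Q)^2-C\sqrt\kappa\,(\cK+1)\right]\chi_1\\
&\quad+c_{\epsilon,\kappa}\,\chi_2(\cK+N)\chi_2-C_\kappa(\cK+1)/N .
\end{split}
\label{lower}
\ee
Indeed, $H+\epsilon N(\im w)^2$ changes $\cN$ by at most three, through terms bounded by $C(\cK+1)$. Inserting the partition of unity therefore costs $C_\kappa(\cK+1)/N^2$. Next, $\|[\cN,w]\|\le2$, so the Fourier representations of $\chi_i$ and $\zeta$ give $\|[\chi_i,\zeta]\|\le C_\kappa/N$. Hence $\zeta^2\ge\frac12\sum_i\chi_i\zeta^2\chi_i-C_\kappa/N^2$. On the range of $\chi_1$ we drop $\zeta^2$ and use Eq.~(\ref{bog}), which holds in the same way for $N(\im w)^2$. On the range of $\chi_2$ we have $\cN\ge\kappa N$, so $(*)$ gives $H-e_N+\epsilon Y/2\ge cN$. Together with $H\ge c\cK-CN$, this gives the second term.

Equations (\ref{quadcoer}) and (\ref{lower}) imply
\be
H-e_N+Y\ge c\cK-C .
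\label{coer}
\ee

\textit{Step 4. Fixed momentum.} Let $E^{(1)}\le E^{(2)}$ be the two lowest levels of $H-e_N$ at a momentum $P_N$, and put $\sigma_N=(P_N-N\bar p)/\sqrt N$. We show:
\begin{enumerate}
\item[(i)] $E^{(1)}\ge-C$, and $\sigma_N$ is bounded if $E^{(1)}$ is bounded.
\item[(ii)] If $\sigma_N\to\sigma$, then $\liminf E^{(1)}\ge\lambda(\sigma)$ and $\liminf E^{(2)}\ge\lambda(\sigma)+\Delta$.
\item[(iii)] Every real $\sigma$ is the limit of a sequence $\sigma_N$ along which $E^{(1)}\to\lambda(\sigma)$.
\end{enumerate}

On the set $\Omega=\{|w|>\rho_1/2\}$, $X$ is smooth and $|\nabla X|^2\le C/N$. We first check that Dirichlet conditions may be imposed on $\partial\Omega$. By $(*)$, states supported in $|w|\le0.9\rho_1$ have energy at least $e_N+cN$. For an eigenfunction $\Phi$ of energy $E\le e_N+C$ and real $f$,
\be
\la f\Phi|H-E|f\Phi\ra=\tfrac12\la\Phi|\,|\nabla f|^2|\Phi\ra .
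\ee
If $f$ is a smooth function of $|w|$, the right side is $O(1/N)$. So the region $|w|\le0.8\rho_1$ has probability $O(N^{-2})$. A second cutoff, varying only in that region, moves $\Phi$ into $\Omega$. It changes $\Phi$ by $O(1/N)$ and its energy by $O(N^{-3})$. By the min-max principle, the Dirichlet condition shifts $E^{(1)}$ by $O(N^{-3})$ and $E^{(2)}$ by $o(1)$ whenever they are bounded above.

For a normalized $\Phi$ supported in $\Omega$ with momentum $P_N$, and for $0<b\le1$, put
\be
\Phi^b=f_b(X)\Phi,\qquad f_b\propto e^{bN\cos2\pi X},\qquad\textstyle\int f_b^2=1 .
\ee
In such a state $X$ is uniformly distributed and independent of all translation-invariant quantities. Hence $\Phi\mapsto\Phi^b$ is an isometry at fixed momentum. The cross term in the kinetic energy is proportional to $\int f_bf_b'=0$, so
\be
\la H\ra_{\Phi^b}\le\la H\ra_\Phi+Cb,\qquad\la Y\ra_{\Phi^b}\le C/b .
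\label{loc}
\ee
Moreover,
\be
(P-P_N)\Phi^b=2\pi ibN\,|w|^{-1}\,\im w\;\Phi^b .
\label{mom}
\ee
Equations (\ref{coer}) and (\ref{loc}) give $E^{(1)}\ge-C$. They also bound $\la\cK\ra_{\Phi^b}$ when $\la H\ra_\Phi\le e_N+C$. Then Eqs.~(\ref{onebody}) and (\ref{mom}) bound $\sigma_N$, which proves (i).

For (ii), the bound on $\cK$ makes a subsequence of $\Phi^b$ converge in norm to some $\Phi_\infty\in\cF$. By Eq.~(\ref{onebody}), $(|w|^{-1}-\rho_1^{-1})\Phi^b\to0$. Testing Eq.~(\ref{mom}) against smooth vectors with bounded $\cN$ gives $(\Pi-\sigma)\Phi_\infty=4\pi^2ibQ\Phi_\infty$. Therefore
\be
\Phi_\infty=\Gamma_b(Q)e^{i\sigma Q}\otimes\xi,\qquad\Gamma_b\propto e^{-2\pi^2bQ^2},
\label{product}
\ee
with $\Gamma_b$ and $\xi\in\cF'$ normalized. For small $\kappa$ the bracket in Eq.~(\ref{lower}) is a closed form bounded below, hence lower semicontinuous. Letting $N\to\infty$, then $\kappa\to0$, then $\epsilon\to0$, and using Eq.~(\ref{loc}), we get along the subsequence
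\be
\begin{split}
\liminf\la H-e_N\ra_\Phi+Cb&\ge\la\Phi_\infty|\HB|\Phi_\infty\ra\\
&\ge\la\xi|\HB(\sigma)|\xi\ra .
\end{split}
\label{liminf}
\ee
The last step uses $\la\Pi\ra=\sigma$ and $c_0>0$. Orthonormal $\Phi$ give orthonormal $\xi$. Applying Eq.~(\ref{liminf}) to the span of the two lowest eigenfunctions and letting $b\to0$ proves (ii).

For (iii), take the vector (\ref{product}) with $\xi$ the ground state of $\HB(\sigma)$. Approximate it in the form norm of $\cK$ by a vector with bounded $\cN$. By Eq.~(\ref{bog}), the resulting $N$-boson state has energy $e_N+\lambda(\sigma)+O(b)+o(1)$. By Chebyshev's inequality, its weight outside $|\sigma_N-\sigma|\le b^{1/4}$ is $O(\sqrt b)+o(1)$. Since $E^{(1)}\ge-C$ at every momentum, some momentum in this window has $E^{(1)}\le\lambda(\sigma)+O(\sqrt b)+o(1)$. Letting $b\to0$ slowly and using (ii) proves (iii).

It follows that $E_0-e_N\to\lambda_0$. Also, any eigenstate of energy $E_0+o(1)$ has $\sigma_N\to0$ and is the lowest state at its momentum, with a gap at least $\Delta-o(1)$.

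\textit{Step 5. From accuracy $o(1)$ to accuracy $o(1/N)$.} On $\Omega$, multiplication by $e^{2\pi ikX}$ maps momentum $P_0$ onto $P_0+2\pi k$. It turns the Dirichlet operator $H-E_0$ at the latter momentum into the following form at momentum $P_0$:
\be
L(\sigma)=L(0)+\sigma L_1+\tfrac12\sigma^2N|\nabla X|^2,\quad\sigma=\frac{2\pi k}{\sqrt N}.
\ee
We use this formula for all complex $\sigma$. Because $E_0$ is the ground-state energy, $L(\sigma)\ge0$ for integer $k$. Choosing $\sigma$ close to $\pm1$ gives $\pm L_1\le C[L(0)+1]$.

So $L(\sigma)$ is a holomorphic family of forms with bounds independent of $N$, and the lowest level of $L(0)$ is simple with a gap at least $\Delta/2$. By analytic perturbation theory \cite{Kato}, this level $\omega_N(\sigma)$ and its spectral projection are analytic and uniformly bounded in a fixed disc around zero. By (iii), every limit point of the sequence $\omega_N$ equals $\sigma^2/2m$ on the real axis. Montel's theorem then gives $\omega_N\to\sigma^2/2m$ with all derivatives. We define
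\be
v=\omega_N'(0)/\sqrt N,\qquad M=N/\omega_N''(0),
\ee
so that $M/N\to m$.

Let $\Psi_k$ and $E_k$ be the lowest eigenstate and level of $H$ at momentum $P_0+2\pi k$. Then $E_k-E_0=\omega_N(2\pi k/\sqrt N)+O(N^{-3})$. With suitable phases, for fixed $n$ and uniformly in $|k|\le k_N=o(\sqrt N)$,
\begin{gather}
\Psi_k=e^{2\pi ikX}\Psi+o(1),\label{vec}\\
\begin{split}
\nu_{k,n}&\equiv E_{k+n}-E_k-2\pi nv\\
&=\frac{2\pi^2}{M}\left[n(2k+n)+o(|k|+1)\right].
\end{split}
\label{freq}
\end{gather}
The inequalities $E_{\pm1}\ge E_0$ now give $|v|M\le\pi+o(1)$, which is Eq.~(\ref{quarter}). The unknown mass has dropped out of $|v|t_*$. This is why the bound does not depend on the model.

\textit{Step 6. Evolution after the measurement.} By Markov's inequality, $F\Psi$ has weight at most $\sqrt D$ at energies above $E_0+\sqrt D$. By Step 4, therefore,
\be
F\Psi=\sum_{|k|\le k_N}a_k\Psi_k+o(1),\qquad k_N=o(\sqrt N).
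\ee
Equation (\ref{vec}) gives $a_k=\int e^{-2\pi ikX}F|\Psi|^2+o(1)$. Since $F$ is real,
\be
a_{-k}=a_k^*+o(1).
\label{real}
\ee
By $(*)$, $N^{-1}\sum_je^{2\pi inx_j}-\rho_ne^{2\pi inX}$ tends to zero in probability under $|\Psi|^2$. So $N^{-1}\sum_je^{2\pi inx_j}$ maps $\Psi_k$ to $\rho_n\Psi_{k+n}+o(1)$, uniformly in $k$. The errors for different $k$ have different momenta and are orthogonal. Hence, uniformly in time,
\be
z_n(t)=\rho_n\sum_ka_{k+n}^*a_k\,e^{i\nu_{k,n}t}+o(1).
\label{zn}
\ee

For fixed $k$, the phase at $t_*$ tends to $i^{\,n(2k+n)}$. It equals one for even $n$. For odd $n$, the terms $k$ and $-k-n$ have equal coefficients by Eq.~(\ref{real}), opposite frequencies, and phases $\pm i$. They cancel at $t_*$, and also in any even time average around $t_*$.

In (a), the average multiplies term $k$ by the Fourier transform of $h$ at $M\nu_{k,1}$. By Eq.~(\ref{freq}) and the Riemann--Lebesgue lemma, this factor is uniformly small for large $|k|$. Since $\sum|a_{k+1}a_k|\le1$, (a) follows.

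In (b), the bounded recoil makes the terms with large $|k|$ uniformly small. So $z_n(t_*)\to0$ for odd $n$, and $z_n(t_*)-z_n(0)\to0$ for even $n$. The kinetic energy per particle is bounded at all times, and it bounds $\frac12\int(\partial_x\sqrt\rho)^2$. The densities are therefore equicontinuous, and Eq.~(\ref{split}) holds uniformly in $x$.

To see that $1/4$ is optimal, take $\eta=0$ and $\alpha_N=\theta/N$. At $\theta=0$ the ground state has $P=0$, and $\omega_N$ is even. The flux adds exactly $-\theta P/N$ and a constant to $H$. By Eq.~(\ref{freq}), for large $N$ the ground state keeps $P=0$ whenever $|\theta|<\pi/m$, and $v=-\theta/N$. Thus $|v|t_*\to|\theta|m/4\pi$, which can be arbitrarily close to $1/4$. For $F\propto1+\re w$ only $a_0$ and $a_{\pm1}$ survive. Then $z_1(t)$ tends to a nonzero multiple of $\cos(2\pi^2t/M)$, which has no zero before $t_*$. This completes the proof of Theorem 2.

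OW pointed out that a real system would be monitored \cite{OWcomment}. Suppose that in case (b) a fixed number of further measurements is made before $t_*$, and their outcomes $y$ are averaged over. Let each be given by the translates $F_y$ of a smooth function of averages, with $\int F_y^2dy=1$. By $(*)$ and Eq.~(\ref{vec}), $F_y$ acts on the states $\Psi_k$ as multiplication by a function $f(X-y)$, up to $o(1)$. Averaging over $y$ amounts to a kick $e^{2\pi ijX}$ with probability $|f_j|^2$, where $f_j$ are the Fourier coefficients of $f$. By Eq.~(\ref{freq}), a kick at time $t'$ only translates the later density, by $2\pi j(t-t')/M$. So the odd harmonics still vanish at $t_*$.

We finally turn to the protocol of SKS, in which the detected boson is removed. Here $\eta=0$ and $\alpha_N=\theta/N$ with $|\theta|<\pi/m$. The soliton $\phi$ is the positive dn function, with Fourier coefficients $\phi_k\propto q^{|k|}/(1+q^{2|k|})$. Let $\Psi_N$ and $\Psi_{N-1}$ now denote the positive ground states of $N$ and $N-1$ bosons with the same $g_0$. Let $X'$ be the angle $X$ of the particles $2,\dots,N$. We claim that in norm
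\be
\Psi_N(0,x_2,\dots,x_N)=\phi(X')\Psi_{N-1}+o(1).
\label{remove}
\ee

Both systems have the same $\phi$ and $\HB$. By Eq.~(\ref{liminf}), both vectors $\xi$ lie within $C\sqrt b$ of the ground state of $\HB(0)$, up to a phase. Projecting particle $1$ on $\phi$ multiplies the Fock vector by $\sqrt{1-\cN/N}$, and $\la\cN\ra$ is bounded. So $\Psi_N^b$ and $\phi(x_1)\Psi^b_{N-1}$ differ by at most $C\sqrt b+o(1)$, the phase being fixed by positivity. On $\Omega$ we have $X-X'=O(1/N)$, while $f_b$ has width of order $N^{-1/2}$. Therefore
\be
\big\|f_b(X')\left[\Psi_N-\phi(x_1-X')\Psi_{N-1}\right]\big\|\le C\sqrt b+o(1).
\ee
The bracket is translation invariant. We may thus drop $f_b$ and fix $x_1=0$ without changing the norm. Letting $b\to0$ proves Eq.~(\ref{remove}).

Translation invariance also shows that the state (\ref{remove}) has bounded kinetic energy per particle. So Step 6 applies with $a_k=\phi_k$. For $t=O(N)$, uniformly in $x$,
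\be
\begin{split}
\rho(x+vt,t)=\int dX&\,\phi(x-X)^2\\
\times\Big|\sum_k\phi_k&e^{2\pi ikX-2\pi^2ik^2t/Nm}\Big|^2+o(1).
\end{split}
\label{final}
\ee
In particular, Eq.~(\ref{split}) holds for this protocol too.

To find $m$, note that a phase $e^{i\vartheta(x)}$ costs $\frac12\int\phi^2\vartheta'^2$ and carries momentum $\int\phi^2\vartheta'$. At unit momentum and $\int\vartheta'=0$, the minimum has $\vartheta'=c_1+c_2\phi^{-2}$. This gives
\be
m=1-\Big(\int\phi^{-2}dx\Big)^{-1}<1,
\ee
which is one minus Leggett's superfluid fraction \cite{Leggett}. The ground-state speed therefore comes arbitrarily close to $\pi/Nm$. It exceeds the limit $\pi/N$ of Refs.~\cite{SKS,SKSepl}, by an arbitrarily large factor as $\gamma\downarrow\pi^2$.

For their value $\gamma=12.5$, the series above can be summed by hand, with $q\approx0.185$ and $m\approx0.647$. Equation (\ref{final}) gives the initial contrast $(\max\rho-\min\rho)/(\max\rho+\min\rho)\approx0.68$. The contrast is halved when $2\pi^2t/Nm\approx0.96$, that is, at $t_c\approx0.031N$. This agrees with the slope of their fit $t_c\approx0.032N-0.28$ \cite{SKSepl}. The bare mass $N$ would give $0.049N$.

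These results have limits. Theorem 2 is asymptotic and gives no explicit threshold in $N$. In the chiral model it covers smooth $\eta$ and number-conserving measurements. It therefore does not contradict the few-boson simulations of Ref.~\cite{OW24}, which remove a particle and use a differently defined gauge potential. Nor does it exclude revivals such as those of Ref.~\cite{MdC}: in case (b), Eq.~(\ref{zn}) restores the profile at $4t_*$, and a narrow soliton keeps a high contrast even when split. What it excludes is a single soliton that goes around the ring intact with the ground-state drift. For large $N$ and gentle measurements, the chiral model is bound by the same quarter of a revolution as Wilczek's.

\begin{thebibliography}{99}
\bibitem{Wilczek} F. Wilczek, Phys. Rev. Lett. \textbf{109}, 160401 (2012).
\bibitem{OW19} P. \"Ohberg and E. M. Wright, Phys. Rev. Lett. \textbf{123}, 250402 (2019).
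\bibitem{Bruno} P. Bruno, Phys. Rev. Lett. \textbf{111}, 070402 (2013).
\bibitem{SZS} A. Syrwid, J. Zakrzewski, and K. Sacha, Phys. Rev. Lett. \textbf{119}, 250602 (2017).
\bibitem{SKSprr} A. Syrwid, A. Kosior, and K. Sacha, Phys. Rev. Research \textbf{2}, 032038 (2020).
\bibitem{OWcomment} P. \"Ohberg and E. M. Wright, arXiv:2008.10940.
\bibitem{SKS} A. Syrwid, A. Kosior, and K. Sacha, arXiv:2010.00414.
\bibitem{SKSepl} A. Syrwid, A. Kosior, and K. Sacha, EPL \textbf{134}, 66001 (2021).
\bibitem{OW24} P. \"Ohberg and E. M. Wright, arXiv:2401.04843.
\bibitem{MdC} M. Massaro and A. del Campo, arXiv:2611.31370.
\bibitem{Logan} B. F. Logan, SIAM J. Math. Anal. \textbf{14}, 253 (1983).
\bibitem{Kanamoto} R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. A \textbf{68}, 043619 (2003).
\bibitem{TV} D. J. Thouless and J. G. Valatin, Nucl. Phys. \textbf{31}, 211 (1962).
\bibitem{AP} I. Sh. Averbukh and N. F. Perelman, Phys. Lett. A \textbf{139}, 449 (1989).
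\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
\bibitem{BS} M. Brooks and R. Seiringer, Probab. Math. Phys. \textbf{3}, 939 (2022).
\bibitem{DELL} J. Dolbeault, M. J. Esteban, A. Laptev, and M. Loss, arXiv:1801.03810.
\bibitem{Carr} L. D. Carr, C. W. Clark, and W. P. Reinhardt, Phys. Rev. A \textbf{62}, 063611 (2000).
\bibitem{WW} E. T. Whittaker and G. N. Watson, \textit{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chaps. XXI--XXIII.
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski, and J. P. Solovej, J. Funct. Anal. \textbf{270}, 4340 (2016).
\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. \textbf{254}, 570 (2014).
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, 1976), Chap. VII, Sec. 4.
\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970).
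\end{thebibliography}

\end{document}
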